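\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[$L^p$ estimates for the Boltzmann operator]{Global Calder\'on--Zygmund estimates for the non-cutoff Boltzmann operator with a rough background}
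\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator
\[
\cL f=\partial_t f+v\cdot\nabla_x f-Q(g,f),\qquad (t,x,v)\in\R^{1+2d},
\]
where $Q$ is the Boltzmann collision operator without angular cutoff, with parameters $s\in(0,1)$ and $\gamma>-d$. The background $g\ge0$ has a bounded moment and does not concentrate on lines; for $\gamma<0$ an $L^q_v$ bound is added. Its velocity averages are $VMO$ in $x$, and no regularity in $t$ or $v$ is required. For all $p\in(1,\infty)$ we obtain the maximal estimate
\begin{multline*}
\|(\partial_t+v\cdot\nabla_x)f\|_{L^p}+\|f\|_{L^p_{t,x}\cH}
+\big\|\jp{v}^{\frac{\gamma}{1+2s}}|D_x|^{\frac{2s}{1+2s}}f\big\|_{L^p}\\
\le C\big\{\|\cL f\|_{L^p}+\|Wf\|_{L^p}\big\},
\end{multline*}
where $\cH$ is a weighted anisotropic $L^p$ Sobolev space of order $2s$ and $W=W(v)$ is locally bounded. The space $\cH$ is optimal. We also prove maximal $L^p$ regularity and unique solvability for kinetic equations driven by arbitrary nondegenerate symmetric stable operators whose symbols are measurable in $t$ and $VMO$ in $x$.
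\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The problem and earlier work}

Let $d\ge2$ and $Y=\partial_t+v\cdot\nabla_x$. The Boltzmann equation $Yf=Q(f,f)$ is quasilinear, and its regularity theory rests on estimates for the linear operator
\begin{equation}\label{L}
\cL f=Yf-Q(g,f),
\end{equation}
in which $g=g(t,x,v)\ge0$ acts as a coefficient. Here
\[
Q(g,f)(v)=\int_{\R^d}\int_{\Sp^{d-1}}\big(g(v_*')f(v')-g(v_*)f(v)\big)|v-v_*|^\gamma b(\cos\theta)\,d\sigma\,dv_*,
\]
where $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, and $\theta$ is the angle between $v-v_*$ and $\sigma$. Write $\jp v=(1+|v|^2)^{1/2}$. Our hypotheses are as follows, for a fixed $M\ge1$.

\begin{itemize}
\item[\textbf{(H1)}] We have $\gamma>-d$ and $0<s<1$. The function $b\ge0$ vanishes for $\theta>\pi/2$ and, for some $b_0>0$ and $\kappa\in(0,1]$,
\[
(\sin\theta)^{d-2}\,b(\cos\theta)=b_0\,\theta^{-1-2s}\big(1+O(\theta^\kappa)\big),\qquad0<\theta\le\pi/2 .
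\]

\item[\textbf{(H2)}] The function $g$ is Borel and, for some $m>|\gamma|+2s$ and all $(t,x)$,
\[
\int\jp v^m g(t,x,v)\,dv\le M .
\]
If $\gamma<0$, then also $\|\jp v^{|\gamma|}g(t,x,\cdot)\|_{L^q}\le M$ for some $q>d/(d+\gamma)$.

\item[\textbf{(H3)}] For all $(t,x)$ and every line $\ell\subset\R^d$,
\[
\int_{\{|v|\le M,\ \operatorname{dist}(v,\ell)\ge1/M\}}g(t,x,v)\,dv\ge 1/M .
\]
\end{itemize}
A fourth hypothesis, stated in Section \ref{sec:results}, asks that the velocity averages of $g$ be $VMO$ in $x$.

Hypothesis (H1) covers the inverse power laws, after the usual symmetrization of $b$. If $\gamma\ge0$ and $\gamma+2s<2$, then (H2) and (H3) follow from the \emph{hydrodynamic bounds}: mass density bounded above and below, energy and entropy densities bounded above. For $\gamma\ge0$ the proofs also allow $g(t,x,\cdot)$ to be a measure.

Two of the three classical linear estimates are known for \eqref{L}. Imbert and Silvestre proved a De Giorgi estimate \cite{IS1} and a Schauder estimate \cite{IS2}, which led to their conditional regularity theorem \cite{IS3}. This paper supplies the third, the Calder\'on--Zygmund estimate.

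In $L^2$ the collision operator is well understood. Coercivity goes back to Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}. Sharp anisotropic norms were found by Gressman and Strain \cite{GS}, by Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY}, and by He \cite{He}. Alexandre, H\'erau and Li \cite{AHL} proved the optimal weighted hypoelliptic $L^2$ estimate for the linearization at a Maxwellian. For $p\neq2$, upper bounds in isotropic spaces were studied by Alexandre \cite{Al}.

Maximal $L^p$ estimates have been obtained for model equations. For second order Kolmogorov operators they were proved by Bramanti, Cerutti and Manfredini \cite{BCM} with $VMO$ coefficients, and by Dong and Yastrzhembskiy \cite{DY} with coefficients that are merely measurable in time. In the nonlocal case, Chen and Zhang \cite{CZ} and Huang, Menozzi and Priola \cite{HMP} treat L\'evy measures independent of $(x,v)$. Niebel \cite{Ni} treats kernels which equal $|h|^{-d-2s}$ times a H\"older continuous density bounded above and below.

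The operator \eqref{L} belongs to none of these classes. Its kernel at $(v,v+h)$ is $|h|^{-d-2s}$ times a weighted integral of $g$ over the hyperplane $v+h^\perp$. Under the hydrodynamic bounds that integral may vanish, may be unbounded, and need not be continuous in $v$. As far as we know, no maximal estimate for \eqref{L} was available for $p\neq2$, nor for $p=2$ under our hypotheses on $g$.

Our proof uses no bound on a fundamental solution. Once the velocity is frozen, the operator generates a Markov semigroup on $\R^{1+2d}$ which preserves Lebesgue measure, \emph{however rough the dependence on $(t,x)$ may be}. The maximal ergodic theorem then bounds its resolvents on $L^p(\ell^2)$. An energy argument shows that they are small on $L^2$ at high frequencies, and interpolation makes them small on $L^p(\ell^2)$. The $VMO$ hypothesis is needed only to commute the coefficients with Littlewood--Paley projections.

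Several ingredients are borrowed. Interpolating an $L^2$ gain against a vector-valued bound that comes from positivity is the method of Duoandikoetxea and Rubio de Francia \cite{DR}. Our $L^2$ gain is an elementary form of Bouchut's transfer of regularity \cite{Bo}. The use of commutators for $VMO$ coefficients is due to Chiarenza, Frasca and Longo \cite{CFL}. The geometry at large velocities is that of \cite{GS}, and the associated change of variables comes from \cite{IS3}. For the relation between $Q$ and the fractional Laplacian on spheres, see \cite{LMPX}.

\subsection{Plan of the paper}

Section \ref{sec:results} contains the definitions and the main statements. Section \ref{sec:stable} deals with stable operators whose coefficients depend on $(t,x)$. Section \ref{sec:coll} proves the upper bound for $Q$ and identifies its principal part. In Section \ref{sec:final} we freeze the velocity and combine the two.

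\subsection{Definitions and statements}\label{sec:results}

We write $D=-i\nabla$, $\|\cdot\|_p$ for the $L^p$ norm in all the variables present, and
\[
\Lambda=|D_v|^{2s},\qquad \alpha=\frac{2s}{1+2s}.
\]
The exponent $p\in(1,\infty)$ is fixed throughout.

\begin{definition}
For a bounded Borel function $c(t,x)$ and $\delta>0$, let
\[
\omega_c(\delta)=\sup_{t}\sup_B\frac1{|B|}\int_B|c(t,x)-c(t,\cdot)_B|\,dx,
\]
where $B\subset\R^d$ runs over balls of radius at most $\delta$, and $c(t,\cdot)_B$ is the mean over $B$. We write $c\in VMO_x$ if $\omega_c(\delta)\to0$ as $\delta\to0$.
\end{definition}

\begin{itemize}
\item[\textbf{(H4)}] For each $\phi\in C_c(\R^d)$, the average $g_\phi(t,x)=\int g(t,x,v)\phi(v)\,dv$ belongs to $VMO_x$.
\end{itemize}

Next we describe the velocity space. Put
\[
A_v=(I+v\otimes v)^{-1/2},\qquad E_\rho(v)=v+A_vB_\rho(0).
\]
Then $|A_v^{-1}h|^2=|h|^2+(v\cdot h)^2$, which is the metric of the paraboloid used in \cite{GS}. Moreover,
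\begin{equation}\label{metric}
\jp v^2|A_v\xi|^2=|\xi|^2+|v\wedge\xi|^2,\qquad \|A_v^{-1}A_{v'}\|\le1+|v-v'| .
\end{equation}
The metric is therefore slowly varying, and the standard construction \cite[\S1.4]{Ho} gives, for each $\rho\in(0,1]$, a \emph{$\rho$-partition}. This consists of points $v_j$ and functions $0\le\zeta_j,\tilde\zeta_j\le1$ such that, with $A_j=A_{v_j}$:
\begin{itemize}
\item $\zeta_j\in C_c^\infty(E_\rho(v_j))$ and $\sum_j\zeta_j=1$;
\item $\tilde\zeta_j\in C_c^\infty(E_{3\rho}(v_j))$ and $\tilde\zeta_j=1$ on $E_{2\rho}(v_j)$;
\item $|(A_j\nabla)^k\zeta_j|+|(A_j\nabla)^k\tilde\zeta_j|\le C_k\rho^{-k}$ for every $k$;
\item the overlap of the sets $E_{3\rho}(v_j)$ is bounded in terms of $d$ alone.
\end{itemize}

\begin{definition}
Let $\|u\|_{\sigma,v}=\|(1+|A_vD|^2)^{\sigma/2}u\|_{L^p(\R^d)}$. Fix a $1$-partition. For $0\le\sigma\le2$ and $l\in\R$, set
\[
\|f\|_{\cH^\sigma_l}^p=\sum_j\jp{v_j}^{lp}\|\zeta_jf\|^p_{\sigma,v_j},\qquad \cH=\cH^{2s}_{\gamma+2s}.
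\]
\end{definition}

For functions supported in a fixed ball, $\cH$ is the Bessel potential space $H^{2s,p}$. Globally it corresponds to the symbol $\jp v^\gamma(\jp v^2+|\xi|^2+|v\wedge\xi|^2)^s$. A constant is called \emph{structural} if it depends only on $d$, $p$ and the data in (H1)--(H3).

\begin{theorem}[Calder\'on--Zygmund estimate]\label{thm:main}
Assume \emph{(H1)--(H4)}. There are a structural constant $C$ and a locally bounded function $W(v)$, which depends also on the moduli in \emph{(H4)}, such that
\begin{equation}\label{main}
\|Yf\|_p+\|f\|_{L^p_{t,x}\cH}+\big\|\jp v^{\frac\gamma{1+2s}}|D_x|^{\alpha}f\big\|_p\le C\big\{\|\cL f\|_p+\|Wf\|_p\big\}
\end{equation}
for all $f\in C_c^\infty(\R^{1+2d})$. If each $g_\phi$ is uniformly continuous in $x$, uniformly in $t$, one can take $W=c\,(1+\jp v^{\gamma+2s})$ for some constant $c$.
\end{theorem}

The next result shows that $\cH$ cannot be replaced by a smaller space.

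\begin{theorem}[Two-sided bound for the collision operator]\label{thm:two}
Assume \emph{(H1)--(H3)} with $g=g(v)$. There is a structural constant $C$ such that, for all $f\in C_c^\infty(\R^d)$,
\[
C^{-1}\|f\|_{\cH}\le\|Q(g,f)\|_p+\|\jp v^{\gamma+2s}f\|_p\le C\|f\|_{\cH}.
\]
\end{theorem}

Our last statement concerns the operators obtained by freezing $v$.

\begin{definition}
Let $0<\nu\le1$. A Borel function $\psi(t,x,\xi)$ is \emph{$\nu$-admissible} if, for each $(t,x)$, there is a finite measure $\mu_{t,x}\ge0$ on $\Sp^{d-1}$ with
\[
\psi(t,x,\xi)=\int_{\Sp^{d-1}}|e\cdot\xi|^{2s}\mu_{t,x}(de),\qquad \nu|\xi|^{2s}\le\psi(t,x,\xi)\le\nu^{-1}|\xi|^{2s}.
\]
We then put $\cA=\psi(t,x,D_v)$, $\cK=Y+\cA$ and $\omega_\psi=\sup_{|\xi|=1}\omega_{\psi(\cdot,\cdot,\xi)}$.
\end{definition}

The measures $\mu_{t,x}$ may be singular, and mutually singular at different points. Let $\mathcal W^p=\{f\in L^p(\R^{1+2d}):Yf,\Lambda f\in L^p\}$, with the graph norm.

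\begin{theorem}[Solvability for stable operators]\label{thm:solv}
Let $\psi$ be $\nu$-admissible, with $\omega_\psi(\delta)\to0$ as $\delta\to0$, and let $\lambda>0$. For each $h\in L^p(\R^{1+2d})$ there is a unique $f\in\mathcal W^p$ with $\cK f+\lambda f=h$. It satisfies
\[
\|f\|_{\mathcal W^p}+\||D_x|^\alpha f\|_p\le C\|h\|_p,\qquad C=C(d,s,p,\nu,\omega_\psi,\lambda).
\]
\end{theorem}

\begin{remark}
For the Boltzmann operator itself we prove the a priori estimate only, and make no claim about solvability.
\end{remark}

We use freely the multiplier theorems of Mikhlin and Marcinkiewicz, the Littlewood--Paley inequalities, the Fefferman--Stein vector-valued maximal inequality, and complex interpolation. We also need three further facts.
\begin{enumerate}
\item[(F1)] \cite[\S VIII.7]{DS} If $T_u$ is a strongly continuous semigroup on $L^1$ which is contractive on $L^1$ and $L^\infty$, then $h\mapsto\sup_{U>0}|U^{-1}\int_0^UT_uh\,du|$ is bounded on $L^r$, $1<r<\infty$, with a constant depending only on $r$.
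\item[(F2)] \cite{CRW}, \cite{Gr} If $T$ is a Calder\'on--Zygmund operator, then $[c,T]$ has norm at most $C\|c\|_{BMO}$ on $L^r$, $1<r<\infty$. Here $C$ depends on $r$, $d$ and the Calder\'on--Zygmund constants of $T$.
\item[(F3)] \cite{Sa} If $c$ has mean oscillation at most $\eps$ on all balls of radius at most $1$, and $c'$ is a standard mollification of $c$ at scale $1$, then $\|c-c'\|_{BMO}\le C\eps$.
\end{enumerate}

\section{Stable operators with coefficients depending on $(t,x)$}\label{sec:stable}

This section is devoted to the following estimate. All its constants depend only on $d,s,p,\nu$, unless stated otherwise.

\begin{theorem}\label{thm:model}
There are $\eps_0,C>0$ with the following property. If $\psi$ is $\nu$-admissible and $\omega_\psi(\delta)\le\eps_0$ for some $\delta>0$, then
\begin{equation}\label{model}
\|\Lambda f\|_p+\||D_x|^\alpha f\|_p\le C\big\{\|\cK f\|_p+\delta^{-\alpha}\|f\|_p\big\},\qquad f\in C_c^\infty(\R^{1+2d}).
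\end{equation}
\end{theorem}

The variables dual to $x$ and $v$ are denoted by $k$ and $\xi$. For a sequence of functions we write $\|(u_j)\|_{p,2}=\|(\sum_j|u_j|^2)^{1/2}\|_p$.

\subsection{Reduction to finitely many coefficients}

\begin{lemma}\label{lem:mult}
\emph{(i)} Let $\sigma>0$ and let $P$ be a real matrix with $d$ columns. The multiplier $|P\xi|^\sigma/|\xi|^\sigma$ has norm at most $C_\sigma\|P\|^\sigma$ on $L^p(\R^d)$, and it depends continuously on $P$ in this norm.

\emph{(ii)} If $\psi$ is $\nu$-admissible, then $\|\cA f\|_p\le C\|\Lambda f\|_p$.

\emph{(iii)} For each $\eps>0$ there are smooth $0$-homogeneous functions $h_1,\dots,h_N$ on $\R^d\setminus\{0\}$ such that every $\nu$-admissible $\psi$ has a decomposition
\begin{equation}\label{finite}
\cA=\sum_{l=1}^Nc_l(t,x)\,h_l(D_v)\Lambda+\mathcal E\Lambda,
\end{equation}
with $|c_l|\le1$, $\omega_{c_l}\le\omega_\psi$ and $\|\mathcal E\|_{L^p\to L^p}\le\eps$.
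\end{lemma}

\begin{proof}
(i) After a rotation, $|P\xi|^2=\sum a_i\xi_i^2$ with $0\le a_i\le\|P\|^2$, and the Marcinkiewicz theorem gives the bound for every exponent in $(1,\infty)$. The symbol is continuous in $P$ for the supremum norm. This is continuity on $L^2$, and interpolation extends it to $L^p$.

(ii) Integrating $\psi$ over the unit sphere shows that $\mu_{t,x}(\Sp^{d-1})\le C$. By (i), for fixed $(t,x)$ the function $\psi/|\xi|^{2s}$ is a multiplier on every $L^r_v$, $1<r<\infty$, with a uniform bound. Now integrate in $(t,x)$.

(iii) Let $\pi_n(O)$ be the probability density on $SO(d)$ proportional to $(d+\operatorname{tr}O)^n$, and put $\psi^n(\xi)=\int\psi(O\xi)\pi_n(O)\,dO$. The functions $\psi(t,x,\cdot)$ are equicontinuous on the sphere, so $\psi^n\to\psi$ there, uniformly over all admissible symbols. The multipliers $\psi^n/|\xi|^{2s}$ obey the same $L^r_v$ bounds as $\psi/|\xi|^{2s}$. By interpolation, $(\psi-\psi^n)/|\xi|^{2s}$ has norm at most $\eps$ on $L^p_v$ for some $n=n(\eps)$.

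For $U\in SO(d)$ we have $\psi^n(Ue_1)=\int\psi(Oe_1)\pi_n(OU^{-1})\,dO$, a polynomial of degree at most $n$ in $U$. Hence $\psi\mapsto\psi^n$ is a bounded operator of finite rank from $L^1(\Sp^{d-1})$ into $C^\infty(\Sp^{d-1})$. Let $(h_l)$ be a basis of its range. The coefficients $c_l$ are then integrals of $\psi(t,x,\cdot)$ against bounded functions. Multiplying the $h_l$ by a large constant gives the stated bounds on $c_l$.
\end{proof}

\subsection{A lower bound at high frequencies}

Nothing in this subsection uses any regularity of $\psi$ in $(t,x)$.

For $n\ge1$ let $\psi_n=n\psi/(n+\psi)$, $\cA_n=\psi_n(t,x,D_v)$ and $\cK_n=Y+\cA_n$. Then
\[
\cA_n=n(I-G_n)=G_n\cA,\qquad G_n=n(n+\cA)^{-1}.
\]
For each $(t,x)$, the operator $G_n$ is convolution in $v$ with a symmetric probability measure, namely the law of a stable process at an independent exponential time. So $G_n$ is a positive contraction on every $L^r(\R^{1+2d})$, $1\le r\le\infty$. By dominated convergence, $G_n\to I$ strongly on $L^p$.

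The flow of $Y$ preserves Lebesgue measure on $\R^{1+2d}$. By the perturbation series, $-\cK_n=-Y-n+nG_n$ generates a positive semigroup which is contractive on every $L^r$. The adjoint semigroup has the same form, with $-Y$ in place of $Y$. Set
\[
R_\tau=(I+\tau\cK_n)^{-1}=\frac1\tau\int_0^\infty e^{-u/\tau}e^{-u\cK_n}\,du,\qquad\tau>0.
\]

\begin{lemma}\label{lem:ergodic}
Let $1<r<\infty$. For all finite sequences $\tau_j>0$ and $h_j\in L^r$,
\[
\|(R_{\tau_j}h_j)\|_{r,2}\le C_r\|(h_j)\|_{r,2}.
\]
\end{lemma}

\begin{proof}
Each $R_\tau$ is positive and is an average of the ergodic means in (F1). Thus $(h_j)\mapsto(R_{\tau_j}h_j)$ is bounded on $L^r(\ell^\infty)$. The same holds for the adjoints on $L^{r'}(\ell^\infty)$, so the map is also bounded on $L^r(\ell^1)$. Interpolate.
\end{proof}

\begin{lemma}\label{lem:L2}
Let $\mu>0$, $n\ge\mu^{2s}$ and $\Theta=\tau\mu^{2s}\ge1$. Let $\Pi$ be the Fourier projection onto $\{|\xi|\ge\mu\}\cup\{|k|\ge\mu^{1+2s}\}$. Then
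\[
\|\Pi R_\tau\|_{L^2\to L^2}\le C\Theta^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\|h\|_2=1$ and $u=R_\tau h$. Since $Y$ is skew-adjoint,
\[
\|u\|_2^2+\tau(\cA_nu,u)\le1 .
\]
We have $\psi_n\ge c\mu^{2s}$ for $|\xi|\ge\mu$, and $\psi_n^2\le C\mu^{2s}\psi_n$ for $|\xi|\le3\mu$. Plancherel's theorem in $v$ and the equation $Yu=\tau^{-1}(h-u)-\cA_nu$ give
\begin{equation}\label{energy}
\|\mathbf 1_{|D_v|\ge\mu}\,u\|_2\le C\Theta^{-1/2},\qquad
\|\mathbf 1_{|D_v|\le3\mu}\,Yu\|_2\le C\mu^{2s}\Theta^{-1/2}.
\end{equation}
Now take the Fourier transform in all variables, with $k_0$ dual to $t$. Then $\widehat{Yu}=(ik_0-k\cdot\nabla_\xi)\hat u$. With $e=k/|k|$, it follows that almost everywhere
\[
|\hat u(k_0,k,\xi)|\le|\hat u(k_0,k,\xi+2\mu e)|+\frac1{|k|}\int_0^{2\mu}|\widehat{Yu}(k_0,k,\xi+re)|\,dr .
\]
If $|\xi|<\mu$, then $|\xi+2\mu e|\ge\mu$ and $|\xi+re|\le3\mu$. By \eqref{energy}, the $L^2$ norm of $\hat u$ on $\{|\xi|<\mu,\ |k|\ge\mu^{1+2s}\}$ is at most $C\Theta^{-1/2}$. The first inequality in \eqref{energy} covers the remaining region.
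\end{proof}

Fix $\varphi\in C_c^\infty(B_2(0))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1(0)$.

\begin{proposition}\label{prop:gap}
Let $(u_j)$ be a finite sequence of Schwartz functions and let $\mu_j>0$. Suppose that $\hat u_j$ vanishes on $\{|\xi|<2\mu_j,\ |k|<2\mu_j^{1+2s}\}$. Then
\[
\|(\mu_j^{2s}u_j)\|_{p,2}\le C\|(\cK u_j)\|_{p,2}.
\]
\end{proposition}

\begin{proof}
Let $\Pi_j=I-\varphi(D_v/\mu_j)\varphi(D_x/\mu_j^{1+2s})$, so that $\Pi_ju_j=u_j$. Take $\tau_j=\Theta\mu_j^{-2s}$ and $n\ge\max_j\mu_j^{2s}$, and consider the diagonal operator
\[
\mathbf T(h_j)=(\Pi_jR_{\tau_j}h_j).
\]
By Lemma \ref{lem:ergodic} and the Fefferman--Stein inequality in $x$ and in $v$, the operator $\mathbf T$ is bounded on each $L^r(\ell^2)$, $1<r<\infty$, uniformly in $\Theta$ and $n$. By Lemma \ref{lem:L2}, its norm on $L^2(\ell^2)$ is at most $C\Theta^{-1/2}$. By interpolation we can fix $\Theta=\Theta(d,s,p,\nu)$ so that its norm on $L^p(\ell^2)$ is at most $1/2$.

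From $u_j=\Pi_jR_{\tau_j}(u_j+\tau_j\cK_nu_j)$ we get
\[
(\mu_j^{2s}u_j)=\mathbf T(\mu_j^{2s}u_j)+\Theta\,\mathbf T(\cK_nu_j).
\]
Therefore $\|(\mu_j^{2s}u_j)\|_{p,2}\le\Theta\|(\cK_nu_j)\|_{p,2}$. Let $n\to\infty$.
\end{proof}

\subsection{Commutators and $L^p$ estimates}

Define
\begin{gather*}
S_j=\varphi(2^{-j(1+2s)}D_x),\qquad X_j=S_j-S_{j-1},\\
V_j=\varphi(2^{-j}D_v)-\varphi(2^{1-j}D_v).
\end{gather*}

\begin{lemma}\label{lem:comm}
For each $\eps>0$ there are $\eps_0>0$ and $J\ge1$ such that, if $\omega_\psi(1)\le\eps_0$, then
\[
\|([\cA,X_j]f)_{j>J}\|_{p,2}+\|([\cA,S_j]V_jf)_{j>J}\|_{p,2}\le\eps\|\Lambda f\|_p .
\]
\end{lemma}

\begin{proof}
The maps $F\mapsto(X_jF)$ and $F\mapsto(V_jF)$ are bounded from $L^p$ to $L^p(\ell^2)$, and $(F_j)\mapsto(S_jF_j)$ is bounded on $L^p(\ell^2)$. A bounded operator on $L^p$ extends to $L^p(\ell^2)$ with the same norm. So the term $\mathcal E\Lambda$ in \eqref{finite} contributes at most $C\|\mathcal E\|\,\|\Lambda f\|_p$. Fix the decomposition so that this is at most $\frac\eps2\|\Lambda f\|_p$.

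The operators $h_l(D_v)$ are bounded and commute with $S_j$ and $V_j$. It therefore suffices to prove the following. If $|c|\le1$ and $\omega_c(1)\le\eps_0$, then the norms of
\begin{equation}\label{twomaps}
\begin{aligned}
F&\mapsto([c,X_j]F)_{j>J}&&\text{from $L^p$ to $L^p(\ell^2)$},\\
(F_j)&\mapsto([c,S_j]F_j)_{j>J}&&\text{on $L^p(\ell^2)$}
\end{aligned}
\end{equation}
tend to $0$ as $\eps_0\to0$ and $J\to\infty$, uniformly in $c$.

Since $|c|\le1$, both maps are bounded for every exponent in $(1,\infty)$. By interpolation we may take $p=2$, and we may work in the variable $x$ with $(t,v)$ fixed. By (F3), $c=c'+c''$ with $|\nabla c'|\le C$ and $\|c''\|_{BMO}\le C\eps_0$. The commutators of $c'$ with $S_j$ and $X_j$ have norm at most $C2^{-j}$. The operators $S_j$ and the finite sums $\sum\pm X_j$ are Calder\'on--Zygmund operators with uniform constants. By (F2) and an average over the signs, both norms in \eqref{twomaps} are at most $C(\eps_0+2^{-J})$.
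\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The dilation $(t,x,v)\mapsto(r^{2s}t,r^{1+2s}x,rv)$ reduces the theorem to $\delta=1$. Let $\eps>0$, and take $\eps_0$ and $J$ from Lemma \ref{lem:comm}. All sequences are indexed by $j>J$; Proposition \ref{prop:gap} applies to them by monotone convergence. Constants without a subscript do not depend on $\eps$ or $J$.

\emph{Step 1: regularity in $x$.} Since $X_j$ commutes with $Y$, we have $\cK X_jf=X_j\cK f+[\cA,X_j]f$. Apply Proposition \ref{prop:gap} to $u_j=X_jf$ with $\mu_j=2^{j-2}$. Together with the Littlewood--Paley inequalities, this gives
\begin{equation}\label{xreg}
\begin{split}
\||D_x|^\alpha f\|_p&\le C\|(2^{2sj}X_jf)\|_{p,2}+C_J\|f\|_p\\
&\le C\|\cK f\|_p+C\eps\|\Lambda f\|_p+C_J\|f\|_p .
\end{split}
\end{equation}

\emph{Step 2: regularity in $v$.} The symbols of $2^{-j}D_xS_j$ and $2^{2sj}(I-S_j)$ both have the form $|k|^\alpha a(2^{-j(1+2s)}k)$, where, respectively,
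\[
a(k)=k|k|^{-\alpha}\varphi(k),\qquad a(k)=|k|^{-\alpha}(1-\varphi(k)).
\]
Each function $a$ decays at least like a power at $0$ and at $\infty$. The $\ell^2$-valued Mikhlin theorem yields
\begin{equation}\label{mikh}
\|(2^{-j}D_xS_jf)\|_{p,2}+\|(2^{2sj}(I-S_j)f)\|_{p,2}\le C\||D_x|^\alpha f\|_p .
\end{equation}
As $V_j$ commutes with $\cA$,
\[
\cK S_jV_jf=S_jV_j\cK f+[\cA,S_j]V_jf+[Y,V_j]S_jf .
\]
Here $[Y,V_j]=2^{-j}\tilde\varphi(2^{-j}D_v)\cdot D_x$ for a fixed vector-valued $\tilde\varphi\in C_c^\infty$. Apply Proposition \ref{prop:gap} to $u_j=S_jV_jf$, again with $\mu_j=2^{j-2}$. By Lemma \ref{lem:comm}, \eqref{mikh} and the Fefferman--Stein inequality,
\[
\|(2^{2sj}S_jV_jf)\|_{p,2}\le C\|\cK f\|_p+C\eps\|\Lambda f\|_p+C\||D_x|^\alpha f\|_p .
\]
By \eqref{mikh} once more, we may delete $S_j$ on the left. Hence
\[
\|\Lambda f\|_p\le C\|\cK f\|_p+C\eps\|\Lambda f\|_p+C\||D_x|^\alpha f\|_p+C_J\|f\|_p .
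\]
Insert \eqref{xreg} and choose $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solv}]
The operators $R_\tau$ are contractions. Letting $n\to\infty$, we get $\lambda\|f\|_p\le\|\cK f+\lambda f\|_p$ for $f\in C_c^\infty$. With \eqref{model} and Lemma \ref{lem:mult}(ii), this proves the estimate for $f\in C_c^\infty$. Such functions are dense in $\mathcal W^p$: cut off in $v$, then in $(t,x)$, and mollify. So the estimate holds on $\mathcal W^p$, which gives uniqueness.

The estimate is uniform along the segment joining $\psi$ to $|\xi|^{2s}$. By the method of continuity, it remains to show that $Y+\Lambda+\lambda$ has dense range. Let $Z$ be the stable process generated by $-\Lambda$. For $h\in C_c^\infty$, the function
\[
f(t,x,v)=\mathbb E\int_0^\infty e^{-\lambda u}\,h\Big(t-u,\ x-uv-\int_0^uZ_r\,dr,\ v+Z_u\Big)du
\]
solves $(Y+\Lambda+\lambda)f=h$. By Minkowski's inequality, $f$, $\nabla_vf$ and $\nabla_v^2f$ belong to $L^p$. Hence $\Lambda f\in L^p$, and $f\in\mathcal W^p$.
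\end{proof}

\section{The collision operator in $L^p$}\label{sec:coll}

Here $(t,x)$ is fixed and all functions depend on the velocity only. We shall prove the following bound, together with a local description of the principal part of $Q$.

\begin{theorem}\label{thm:upper}
Under \emph{(H1)--(H2)}, $\|Q(g,f)\|_p\le C\|f\|_{\cH}$ for all $f\in C_c^\infty(\R^d)$.
\end{theorem}

\subsection{A representation formula and the space $\cH$}

For $r>0$ and $\omega\in\Sp^{d-1}$, let $\cM_\vartheta u(r\omega)$ be the mean of $u(r(\omega\cos\vartheta+e\sin\vartheta))$ over the unit vectors $e\perp\omega$. The operator $\cM_\vartheta$ is a symmetric positive contraction on $L^p$ of each sphere. Let $\cD_\vartheta u(w)=u(w/\cos\vartheta)$.

Put $w=v-v_*=|w|\omega$, $\sigma=\omega\cos\theta+e\sin\theta$ and $\vartheta=\theta/2$. Then
\[
v'-v_*=|w|\cos\vartheta\,(\omega\cos\vartheta+e\sin\vartheta).
\]
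Insert this in the weak formulation
\[
\int Q(g,f)\phi\,dv=\iiint g(v_*)f(v)\big(\phi(v')-\phi(v)\big)|w|^\gamma b(\cos\theta)\,d\sigma\,dv\,dv_*,
\]
and transpose the spherical mean and the dilation. The result is a form of Carleman's representation and of the cancellation lemma of \cite{ADVW}:
\begin{equation}\label{rep}
Q(g,f)(v)=\int g(v_*)|v-v_*|^\gamma\big(\cT_{v_*}f(v)+c_bf(v)\big)\,dv_* .
\end{equation}
In this formula $\cT_{v_*}f(v)=\cT[f(\cdot+v_*)](v-v_*)$, and
\begin{gather*}
\cT u=\int_0^{\pi/4}\beta(\vartheta)\big(\cM_\vartheta\cD_\vartheta u-u\big)\,d\vartheta,\\
\beta(\vartheta)=2|\Sp^{d-2}|(\sin2\vartheta)^{d-2}\,b(\cos2\vartheta)\,(\cos\vartheta)^{-d-\gamma},
\end{gather*}
while $c_b=\int_0^{\pi/4}\beta(\vartheta)(1-(\cos\vartheta)^{d+\gamma})\,d\vartheta$ is finite. By (H1), $\beta(\vartheta)=\beta_0\vartheta^{-1-2s}(1+O(\vartheta^\kappa))$ with $\beta_0>0$. By (H2),
\begin{equation}\label{zero}
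\int g(v_*)|v-v_*|^\gamma\,dv_*\le C\jp v^\gamma .
\end{equation}

The operator $\cT$ commutes with rotations and dilations. Moreover, $\cM_\vartheta\cD_\vartheta u(w)$ is a mean of values $u(w+h)$ with $h\perp w$ and $|h|=|w|\tan\vartheta$, and for these $|A_w^{-1}h|=|h|$. So if $u$ vanishes on $E_\rho(w)$, with $\rho\le1$, then
\begin{equation}\label{tail}
|\cT u(w)|\le\mathcal S_\rho u(w):=\int_{\rho/(2\jp w)}^{\pi/4}\beta(\vartheta)\,\cM_\vartheta\cD_\vartheta|u|(w)\,d\vartheta .
\end{equation}
Minkowski's inequality on each shell $2^i\le\jp w<2^{i+1}$ gives
\begin{equation}\label{tail2}
\|\jp w^\gamma\mathcal S_\rho u\|_p\le C_\rho\|\jp w^{\gamma+2s}u\|_p .
\end{equation}

For a partition with centres $v_j$ we write $\lambda_j=\jp{v_j}^{\gamma+2s}$. We also abbreviate
\[
\|f\|_{*}=\|\jp v^{\gamma+2s}f\|_p,
\]
and note that $\|f\|_*\le C\|f\|_{\cH}$.

\begin{lemma}\label{lem:space}
\emph{(i)} $\|f(\cdot+v_*)\|_{\cH}\le C\jp{v_*}^{|\gamma|+2s}\|f\|_{\cH}$. If $\gamma\ge0$, then $\|f\|_{H^{2s,p}}\le C\|f\|_{\cH}$.

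\emph{(ii)} For a $\rho$-partition, with $C$ independent of $\rho$,
\begin{align}
\|f\|_{\cH}&\le C\Big(\sum_j\lambda_j^p\,\||A_jD|^{2s}(\zeta_jf)\|_p^p\Big)^{1/p}+C_\rho\|f\|_*,\label{loc1}\\
\Big(\sum_j\lambda_j^p\,\|\tilde\zeta_jf\|_{2s,v_j}^p\Big)^{1/p}&\le C\|f\|_{\cH}+C_\rho\|f\|_* .\label{loc2}
\end{align}

\emph{(iii)} Let $\chi\in C_c^\infty(\R^d)$, $0<r\le1$ and $\chi_z(v)=\chi((v-z)/r)$. Then
\[
\sum_{z\in r\mathbb Z^d}\jp z^{\gamma p}\,\|(1+r^2|D|^2)^s(\chi_zf)\|_p^p\le C_\chi\|f\|_{\cH}^p .
\]
\end{lemma}

\begin{proof}
Take either a $\rho$-partition or the fixed $1$-partition. For $0\le\sigma\le2$, let $\mathbb X^\sigma$ be the space of sequences $(u_j)$ with norm
\[
\Big(\sum_j\jp{v_j}^{(\gamma+\sigma)p}\,\|(\rho^{-2}+|A_jD|^2)^{\sigma/2}u_j\|_p^p\Big)^{1/p}.
\]
Then $[\mathbb X^0,\mathbb X^2]_s=\mathbb X^{2s}$ with uniform constants, because a linear change of variables turns each summand into a standard Sobolev space. For $\sigma\in\{0,2\}$, let $\mathbb F^\sigma$ be the function space with norm
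\begin{equation}\label{integer}
\sum_{i=0}^{\sigma}\rho^{\,i-\sigma}\big\|\jp v^{\gamma+\sigma-i}\,(\jp vA_v)^{\otimes i}\,\nabla^if\big\|_p .
\end{equation}
By Leibniz' rule and \eqref{metric}, the maps $f\mapsto(\zeta_jf)$ and $f\mapsto(\tilde\zeta_jf)$ are bounded from $\mathbb F^\sigma$ to $\mathbb X^\sigma$. The map $(u_j)\mapsto\sum\tilde\zeta_ju_j$ is bounded in the opposite direction and is a left inverse of the first. All these bounds are uniform in $\rho$.

Hence the norm of $[\mathbb F^0,\mathbb F^2]_s$ is uniformly equivalent to $\|(\zeta_jf)\|_{\mathbb X^{2s}}$, and it dominates $\|(\tilde\zeta_jf)\|_{\mathbb X^{2s}}$. This holds for both partitions. Comparing them proves (ii).

For $\rho=1$ we have obtained $\cH=[\mathbb F^0,\mathbb F^2]_s$. By \eqref{metric},
\[
\jp{v-v_*}\,|A_{v-v_*}\xi|\le(1+|v_*|)\jp v\,|A_v\xi|,\qquad|\xi|\le\jp v\,|A_v\xi| .
\]
The first inequality and Peetre's inequality show that translation by $v_*$ has norm at most $C\jp{v_*}^{|\gamma|+\sigma}$ for the norm \eqref{integer}. The second gives the analogues of the remaining assertions at orders $0$ and $2$. Interpolation finishes the proof.
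\end{proof}

\subsection{The principal part}

\begin{lemma}\label{lem:local}
\emph{(i)} For $w_0\in\R^d$ and $u\in C_c^\infty(E_3(w_0))$,
\[
\|\cT u\|_p\le C\jp{w_0}^{2s}\|u\|_{2s,w_0}.
\]

\emph{(ii)} There is $c_0=c_0(d,s,b_0)>0$ with the following property. For all $\eta,\eps\in(0,1)$ there are $\rho_0,C_{\eta,\eps}>0$ such that, if $|w_0|\ge\eta$ and $u\in C_c^\infty(E_{\rho_0}(w_0))$, then
\[
\big\|\cT u+c_0|w_0\wedge D|^{2s}u\big\|_{L^p(E_{\rho_0}(w_0))}\le\jp{w_0}^{2s}\big(\eps\|u\|_{2s,w_0}+C_{\eta,\eps}\|u\|_p\big).
\]
\end{lemma}

\begin{proof}
Write $R=\jp{w_0}$, $r_0=|w_0|$ and $\|u\|_{(\sigma)}=\|u\|_{\sigma,w_0}$. After a rotation, $w_0=r_0e_d$. We use the affine coordinates
\[
w=w_0+A_{w_0}z=(z',\,r_0+z_d/R).
\]
In these coordinates $\|u\|_{(\sigma)}$ is the standard $H^{\sigma,p}$ norm, up to a Jacobian factor common to all the terms. Fix $\sigma_0$ with $\max(s,2s-\kappa)<\sigma_0<2s$. In particular $\sigma_0>2s-1$.

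\emph{Step 1: reduction to spheres.} Let
\[
\cJ u(r\omega)=c_1\,\mathrm{p.v.}\!\int_{\Sp^{d-1}}\frac{u(r\tilde\omega)-u(r\omega)}{|\tilde\omega-\omega|^{d-1+2s}}\,d\tilde\omega .
\]
In polar coordinates about $\omega$ this reads $\cJ=\int_0^\pi\tilde\beta(\vartheta)(\cM_\vartheta-I)\,d\vartheta$. Extend $\beta$ by zero, and choose $c_1>0$ so that $|\beta-\tilde\beta|\le C\vartheta^{\kappa-1-2s}$ on $(0,\pi)$. Then
\begin{equation}\label{TJ}
\cT-\cJ=\int_0^{\pi/4}\beta\,\cM_\vartheta(\cD_\vartheta-I)\,d\vartheta+\int_0^\pi(\beta-\tilde\beta)(\cM_\vartheta-I)\,d\vartheta .
\end{equation}

Let $\Omega,\Omega'$ range over the rotation fields $w_i\partial_l-w_l\partial_i$. Apply Taylor's formula along great circles, where the first order term has mean zero, and along rays. This gives
\[
\|(\cM_\vartheta-I)u\|_p\le C\vartheta^2\sum\|\Omega\Omega'u\|_p,\qquad\|(\cD_\vartheta-I)u\|_p\le C\vartheta^2\|w\cdot\nabla u\|_p .
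\]
In the variable $z$, the fields $\Omega$ are affine with coefficients $O(R)$, and $w\cdot\nabla$ is affine with coefficients $O(R^2)$. Insert a fixed cutoff in $z$, equal to $1$ on $B_3$, and interpolate with the trivial $L^p$ bounds. We find
\begin{align*}
\|(\cM_\vartheta-I)u\|_p&\le C(R\vartheta)^{\sigma}\|u\|_{(\sigma)}&&(0\le\sigma\le2),\\
\|(\cD_\vartheta-I)u\|_p&\le C(R\vartheta)^{2\sigma}\|u\|_{(\sigma)}&&(0\le\sigma\le1),
\end{align*}
and in the same way
\begin{equation}\label{spheres}
\|u\|_{L^p(r^{d-1}dr;\,H^{2s,p}(\Sp^{d-1}))}\le CR^{2s}\|u\|_{(2s)} .
\end{equation}
In \eqref{TJ}, use $\sigma=0$ for $\vartheta>1/R$. For $\vartheta\le1/R$, use $\sigma=\min(\sigma_0,1)$ in the first integral and $\sigma=\sigma_0$ in the second. The outcome is
\begin{equation}\label{lower}
\|(\cT-\cJ)u\|_p\le CR^{2s}\|u\|_{(\sigma_0)} .
\end{equation}

\emph{Step 2: stereographic projection.} For a parameter $r_1\ge\eta$, put
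\[
y'=\frac{2r_1\omega'}{1+\omega_d}\in\R^{d-1},\qquad a(y')=\Big(1+\frac{|y'|^2}{4r_1^2}\Big)^{-1}.
\]
Then $|\omega-\tilde\omega|^2=r_1^{-2}a(y')a(\tilde y')|y'-\tilde y'|^2$ and $d\omega=(a/r_1)^{d-1}dy'$. So a function $U$ on the sphere satisfies
\[
r_1^{-2s}\cJ U(y')=c_1\,\mathrm{p.v.}\!\int_{\R^{d-1}}\frac{U(y'+h)-U(y')}{|h|^{d-1+2s}}\;
\frac{a(y'+h)^{(d-1-2s)/2}}{a(y')^{(d-1+2s)/2}}\,dh .
\]
Let $|y'|\le2$. For $|h|\le1$, the last factor equals $a(y')^{-2s}+O_\eta(|h|)$. For $|h|>1$ it is at most $C_\eta|h|^{\max(2s-1,0)}$. Since $\min(\sigma_0,1)>2s-1$, for $U$ supported in $\{|y'|\le1\}$ we obtain
\begin{equation}\label{flat}
\big\|r_1^{-2s}\cJ U+c_0\,a^{-2s}|D_{y'}|^{2s}U\big\|_{L^p(|y'|\le2)}\le C_\eta\|U\|_{H^{\sigma_0,p}(\R^{d-1})}.
\end{equation}
Here $c_0>0$ is determined by $c_1$, $d$ and $s$.

Taking $r_1=1$ and a partition of unity on the sphere, we see that $\cJ$ is bounded from $H^{2s,p}(\Sp^{d-1})$ to $L^p(\Sp^{d-1})$. With \eqref{spheres} and \eqref{lower}, this proves (i).

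\emph{Step 3: freezing.} Let $r_0\ge\eta$, take $r_1=r_0$, and add the coordinate $y_d=R(|w|-r_0)$. In terms of $z$,
\[
y'=\frac{2z'}{|w|/r_0+w_d/r_0},\qquad y_d=\frac{2z_d+(R/r_0)|z'|^2+z_d^2/(Rr_0)}{|w|/r_0+1}.
\]
Thus $y=\Phi(z)$ with $\Phi(0)=0$ and $\Phi'(0)=I$. On a ball whose radius depends only on $\eta$, the map $\Phi$ is a diffeomorphism with $C^\infty$ bounds depending only on $\eta$. Sobolev norms in $y$ and in $z$ are therefore equivalent for functions supported in a smaller ball.

Let $u$ be supported in $\{|z|<\rho_0\}$, with $\rho_0$ small. All the errors below are measured in $L^p$ of this ball, where $a=1+O_\eta(\rho_0)$. Apply \eqref{flat} on each sphere $y_d=\mathrm{const}$. By \eqref{lower} and Lemma \ref{lem:mult}(i), the function $r_0^{-2s}\cT u$ equals $-c_0|D_{y'}|^{2s}u$ up to an error
\[
C_\eta\big(\rho_0\|u\|_{(2s)}+\|u\|_{(\sigma_0)}\big).
\]
Since $r_0^{2s}|D_{z'}|^{2s}=|w_0\wedge D|^{2s}$, it remains to compare $|D_{y'}|^{2s}$ with $|D_{z'}|^{2s}$.

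For $\iota>0$ let $q_\iota(\xi)=(1-\varphi(\xi))(|\xi'|^2+\iota|\xi|^2)^s$, a smooth symbol of order $2s$. By Lemma \ref{lem:mult}(i), in either coordinate system we may replace $|D'|^{2s}$ by $q_\iota(D)$. The error is $o(1)\|u\|_{(2s)}+C_{\eta,\iota}\|u\|_p$, where $o(1)\to0$ as $\iota\to0$ for fixed $\eta$.

By the change of variables formula for pseudodifferential operators \cite[\S18.1]{Ho}, the operator $q_\iota(D_y)$ has symbol $q_\iota(\Phi'(z)^{-T}\xi)$ in the variable $z$, modulo order $2s-1$. As $\Phi'(0)=I$,
\[
q_\iota(\Phi'(z)^{-T}\xi)-q_\iota(\xi)=\sum_iz_i\,q_{\iota,i}(z,\xi),
\]
with symbols $q_{\iota,i}$ of order $2s$ whose seminorms are bounded in terms of $\eta$ and $\iota$. Hence $q_\iota(D_y)u-q_\iota(D_z)u$ has norm at most $C_{\eta,\iota}(\rho_0\|u\|_{(2s)}+\|u\|_{(\sigma_0)})$.

Choose $\iota$ first and then $\rho_0$. Finally use $\|u\|_{(\sigma_0)}\le\eps'\|u\|_{(2s)}+C_{\eps'}\|u\|_p$ with $\eps'$ small. This proves (ii).
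\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:global}
For every $v_*\in\R^d$,
\begin{equation}\label{far}
\|\jp{v-v_*}^\gamma\,\cT_{v_*}f\|_p\le C\jp{v_*}^{|\gamma|+2s}\|f\|_{\cH}.
\end{equation}
Moreover, there is a structural $\theta_0>0$ such that, for $0<\eta\le1$,
\begin{equation}\label{near}
\Big\|\int_{|v-v_*|<\eta}g(v_*)|v-v_*|^\gamma\,|\cT_{v_*}f(v)|\,dv_*\Big\|_p\le C\eta^{\theta_0}\|f\|_{\cH}+C\|f\|_* .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:space}(i), it suffices to prove \eqref{far} for $v_*=0$. Use the $1$-partition. By \eqref{metric}, $E_{1/2}(v)\subset E_2(v_j)$ for $v\in E_1(v_j)$. So \eqref{tail} gives
\[
|\cT f|\le\sum_j\zeta_j|\cT(\tilde\zeta_jf)|+\mathcal S_{1/2}f .
\]
Now apply Lemma \ref{lem:local}(i), \eqref{loc2} and \eqref{tail2}.

For \eqref{near}, note that the values of $\cT_{v_*}f$ on $B_r(v_*)$ depend only on those of $f$ on $B_{2r}(v_*)$. Fix $\chi\in C_c^\infty$ equal to $1$ on $B_{2+\sqrt d}(0)$, and let $\chi_z$ be as in Lemma \ref{lem:space}(iii). Lemma \ref{lem:local}(i) at $w_0=0$ and dilation invariance give
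\begin{equation}\label{small}
\|\cT_{v_*}f\|_{L^p(B_r(v_*))}\le C\|(1+r^2|D|^2)^s(\chi_zf)\|_p\qquad\text{if }v_*\in z+[0,r)^d .
\end{equation}

Suppose that $\gamma\ge0$, and take $r=\eta$. The right side of \eqref{small} is at most $C(\eta^{2s}\|f\|_{H^{2s,p}}+\|f\|_p)$. Minkowski's inequality yields \eqref{near} with $\theta_0=2s$.

Suppose that $\gamma<0$. By (H2), the mass of $g$ on $z+[0,r)^d$ is at most $C\jp z^\gamma r^{d/q'}$. For fixed $r$, the contributions of the different cubes, $z\in r\mathbb Z^d$, to the integral over $|v-v_*|<r$ have supports of bounded overlap. By \eqref{small} and Lemma \ref{lem:space}(iii), the region $r/2\le|v-v_*|<r$ contributes at most $Cr^{\gamma+d/q'}\|f\|_{\cH}$. The exponent $\theta_0=\gamma+d/q'$ is positive, so we can sum over $r=2^{-i}\eta$, $i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
In \eqref{rep}, use \eqref{near} on $\{|v-v_*|<1\}$, use \eqref{far} and (H2) on its complement, and use \eqref{zero} for the term containing $c_b$.
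\end{proof}

\section{Global estimates for the Boltzmann operator}\label{sec:final}

We now approximate $Q(g,\cdot)$ on each piece of a fine partition by an admissible operator. The admissibility constant will not depend on the accuracy of the approximation, and this is what allows the error to be absorbed.

\subsection{Freezing the velocity}

Let $0<\eta\le1/(2M)$ and $K\ge M$, and set
\[
\Gamma(v,v_*)=\varphi(v_*/K)\,\big(1-\varphi((v-v_*)/\eta)\big)\,|v-v_*|^\gamma .
\]
Given a $\rho$-partition, define
\begin{equation}\label{psij}
\psi_j(t,x,\xi)=\frac{c_0}{\lambda_j}\int g(t,x,v_*)\,\Gamma(v_j,v_*)\,\big|(v_j-v_*)\wedge A_j^{-1}\xi\big|^{2s}dv_*,
\end{equation}
and let $\cA^{j}=\lambda_j\psi_j(t,x,A_jD_v)$.

\begin{lemma}\label{lem:adm}
Under \emph{(H1)--(H3)}, the symbols $\psi_j$ are $\nu$-admissible for a structural $\nu$, independent of $j,\eta,K,\rho$.
\end{lemma}

\begin{proof}
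For any matrix $P$, the function $|P\xi|^{2s}$ is a constant multiple of the mean of $|e\cdot P\xi|^{2s}$ over unit vectors $e$. So $\psi_j$ has the required form, and only the two bounds need proof. Let $|\xi|=1$, $\xi^j=A_j^{-1}\xi$ and $w_j=v_j-v_*$. By \eqref{metric},
\[
|\xi^j|^2+|v_j\wedge\xi^j|^2=\jp{v_j}^2 .
\]
It follows that $|w_j\wedge\xi^j|\le\jp{v_j}\min(1+|v_*|,|w_j|)$, and hence
\[
\psi_j\le C\jp{v_j}^{-\gamma}\int g(v_*)\,|w_j|^\gamma\min(\jp{v_*},|w_j|)^{2s}\,dv_*\le C .
\]
In the last step we used \eqref{zero} where $|w_j|\le1$, and Peetre's inequality with (H2) elsewhere.

For the lower bound, apply (H3) to the line $v_j+\R\xi^j$. On the set given there, $|v_*|\le M$ and $|w_j|\ge1/M$. Thus $\Gamma(v_j,v_*)=|w_j|^\gamma\ge c\jp{v_j}^\gamma$, and
\[
|w_j\wedge\xi^j|\ge\max\big(|\xi^j|/M,\ |v_j\wedge\xi^j|-M|\xi^j|\big)\ge c\jp{v_j}.
\]
Therefore $\psi_j\ge c$.
\end{proof}

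\begin{proposition}\label{prop:freeze}
Assume \emph{(H1)--(H2)} and let $\eps>0$. There are $\eta,K,\rho$ and $C_\eps$, depending only on $\eps$ and structural quantities, such that for all $(t,x)$ and $f\in C_c^\infty(\R^d)$,
\[
\Big(\sum_j\big\|\zeta_jQ(g,f)+\cA^{j}(\zeta_jf)\big\|_p^p\Big)^{1/p}\le\eps\|f\|_{\cH}+C_\eps\|f\|_* .
\]
\end{proposition}

\begin{proof}
Let $Q^\Gamma f=\int g(v_*)\Gamma(\cdot,v_*)\cT_{v_*}f\,dv_*$. By \eqref{rep}, \eqref{zero}, Lemma \ref{lem:global} and (H2),
\[
\|Q(g,f)-Q^\Gamma f\|_p\le\big(C\eta^{\theta_0}+C_\eta K^{|\gamma|+2s-m}\big)\|f\|_{\cH}+C\|f\|_* .
\]
Fix $\eta$, and then $K$, so that the bracket is at most $\eps/2$. Since $\sum\zeta_j^p\le1$, it remains to treat $Q^\Gamma$. From now on $C'$ may depend on $\eta$ and $K$, but not on $\rho$.

Fix $v_*$ with $|v_*|\le2K$, and write
\[
w_j=v_j-v_*,\qquad\Gamma_j=\Gamma(v_j,v_*),\qquad P_j=c_0|w_j\wedge D|^{2s},\qquad u_j=\tilde\zeta_jf .
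\]
Thus $\cA^{j}=\int g(v_*)\Gamma_jP_j\,dv_*$. We have $|\Gamma|+|\nabla_v\Gamma|\le C'\jp v^\gamma$. By \eqref{metric}, the weights, norms and ellipsoids attached to $v_j$ and to $w_j$ are comparable, after translation, with constants $C'$. Decompose
\begin{align*}
\zeta_j\Gamma\,\cT_{v_*}f+\Gamma_jP_j(\zeta_jf)
&=\zeta_j\Gamma\,\cT_{v_*}(f-u_j)+\zeta_j(\Gamma-\Gamma_j)\cT_{v_*}u_j\\
&\quad+\Gamma_j\zeta_j(\cT_{v_*}+P_j)u_j+\Gamma_j[P_j,\zeta_j]u_j\\
&=:\mathrm I_j+\mathrm{II}_j+\mathrm{III}_j+\mathrm{IV}_j .
\end{align*}

The function $f-u_j$ vanishes on $E_{2\rho}(v_j)$. By \eqref{tail},
\[
|\mathrm I_j(v)|\le C'\zeta_j(v)\jp v^\gamma\,\mathcal S_{\rho/C'}[f(\cdot+v_*)](v-v_*).
\]
Then \eqref{tail2} gives $(\sum\|\mathrm I_j\|_p^p)^{1/p}\le C'_\rho\|f\|_*$.

By Lemma \ref{lem:local}(i), for small $\rho$ we have $\|\mathrm{II}_j\|_p\le C'\rho\,\lambda_j\|u_j\|_{2s,v_j}$.

If $\Gamma_j\ne0$, then $|w_j|\ge\eta$. Given $\eps'>0$, Lemma \ref{lem:local}(ii) shows that for all sufficiently small $\rho$,
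\[
\|\mathrm{III}_j\|_p\le\lambda_j\big(\eps'\|u_j\|_{2s,v_j}+C'_{\eps'}\|u_j\|_p\big).
\]

Finally, $P_j$ is $c_0|w_j|^{2s}$ times the fractional Laplacian along $w_j^\perp$. With $\Delta_hu=u(\cdot+h)-u$, this gives
\[
[P_j,\zeta_j]u_j=u_jP_j\zeta_j-c|w_j|^{2s}\int_{w_j^\perp}\frac{\Delta_h\zeta_j\,\Delta_hu_j}{|h|^{d-1+2s}}\,dh .
\]
For $h\perp w_j$ we have $|A_j^{-1}h|\le C'|h|$. Hence, with $\sigma_0$ as in the proof of Lemma \ref{lem:local},
\[
\|\mathrm{IV}_j\|_p\le C'_\rho\lambda_j\|u_j\|_{\sigma_0,v_j}\le\lambda_j\big(\eps'\|u_j\|_{2s,v_j}+C'_{\rho,\eps'}\|u_j\|_p\big).
\]

By \eqref{loc2}, the $\ell^p(L^p)$ norm of the sum of the four terms is at most
\[
C'(\rho+\eps')\|f\|_{\cH}+C'_{\rho,\eps'}\|f\|_*,
\]
uniformly in $|v_*|\le2K$. Integrate against $g(v_*)\,dv_*$, whose mass is at most $M$. Then choose $\eps'$, and after it $\rho$, small enough.
\end{proof}

\subsection{Proofs of the main theorems}

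\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eps>0$ be a structural constant, to be fixed in Step 3, and take $\eta,K,\rho$ from Proposition \ref{prop:freeze}. Let $\eps_0$ be given by Theorem \ref{thm:model} for the $\nu$ of Lemma \ref{lem:adm}.

\emph{Step 1: oscillation of the frozen symbols.} By \eqref{psij}, $\psi_j(t,x,\xi)=g_\phi(t,x)$ with $\phi=\phi_{j,\xi}$. For $|\xi|=1$, the map $v_*\mapsto\jp{v_j}^{-1}(v_j-v_*)\wedge A_j^{-1}\xi$ is $1$-Lipschitz and has norm at most $1$ at the origin. So the functions $\phi_{j,\xi}$ are uniformly bounded, equicontinuous and supported in $\overline{B_{2K}(0)}$. They form a totally bounded set for the supremum norm.

Since $|g_\phi|\le M\|\phi\|_\infty$, hypothesis (H4) implies that
\[
\omega(\delta):=\sup_j\omega_{\psi_j}(\delta)\to0\qquad\text{as }\delta\to0 .
\]
The ellipsoid $A_jB_r$ fills a fraction $1/\jp{v_j}$ of $B_r$. Choose a positive nonincreasing function $\delta(R)$, $R\ge1$, with $2R\,\omega(\delta(R))\le\eps_0$, and put $\delta_j=\delta(\jp{v_j})$. Then, for every $t$ and every unit vector $\xi$,
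\begin{equation}\label{ell}
\begin{gathered}
\psi_j(t,\cdot,\xi)\text{ has mean oscillation at most }\eps_0\\
\text{on every translate of }A_jB_r\text{ with }r\le\delta_j .
\end{gathered}
\end{equation}
If the $g_\phi$ are uniformly continuous in $x$, the same compactness argument gives a common modulus of continuity for all the $\psi_j(t,\cdot,\xi)$. In that case \eqref{ell} holds with $\delta_j$ independent of $j$.

\emph{Step 2: the estimate on one piece.} Let $f_j=\zeta_jf$, and change variables by
\[
t=\tilde t/\lambda_j,\qquad x=tv_j+A_j\tilde x/\lambda_j,\qquad v=v_j+A_j\tilde v .
\]
Then $D_{\tilde v}=A_jD_v$, $D_{\tilde x}=\lambda_j^{-1}A_jD_x$, and
\[
Y+\cA^{j}=\lambda_j\big(\partial_{\tilde t}+\tilde v\cdot\nabla_{\tilde x}+\psi_j(t,x,D_{\tilde v})\big).
\]
By Lemma \ref{lem:adm} and \eqref{ell}, Theorem \ref{thm:model} applies with $\delta=\lambda_j\delta_j$. In the original variables it reads
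\begin{multline}\label{piece}
\lambda_j\||A_jD_v|^{2s}f_j\|_p+\lambda_j^{1-\alpha}\||A_jD_x|^\alpha f_j\|_p\\
\le C\|Yf_j+\cA^{j}f_j\|_p+C\lambda_j^{1-\alpha}\delta_j^{-\alpha}\|f_j\|_p .
\end{multline}
Since $\|A_j^{-1}\|=\jp{v_j}$, Lemma \ref{lem:mult}(i) gives
\[
\||D_x|^\alpha f_j\|_p\le C\jp{v_j}^\alpha\||A_jD_x|^\alpha f_j\|_p .
\]
Note also that $\lambda_j^{1-\alpha}\jp{v_j}^{-\alpha}=\jp{v_j}^{\gamma/(1+2s)}$.

\emph{Step 3: summation.} We have
\[
Yf_j+\cA^{j}f_j=\zeta_j\cL f+\big(\zeta_jQ(g,f)+\cA^{j}(\zeta_jf)\big).
\]
Take the $\ell^p$ norm of \eqref{piece} in $j$. Use \eqref{loc1} on the left and Proposition \ref{prop:freeze} on the right, both integrated in $(t,x)$. We get
\[
\|f\|_{L^p_{t,x}\cH}+\big\|\jp v^{\frac\gamma{1+2s}}|D_x|^\alpha f\big\|_p\le C\|\cL f\|_p+C\eps\|f\|_{L^p_{t,x}\cH}+C_\eps\|Wf\|_p,
\]
where $C$ does not depend on $\eps$, and
\begin{equation}\label{W}
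W(v)=\jp v^{\gamma+2s}+\jp v^{(1-\alpha)(\gamma+2s)}\,\delta(2\jp v)^{-\alpha}.
\end{equation}
Choose $\eps=1/(2C)$ and absorb the middle term. The bound for $Yf=\cL f+Q(g,f)$ follows from Theorem \ref{thm:upper}. This proves \eqref{main}.

In the uniformly continuous case, $\delta(\cdot)$ can be replaced by a constant in \eqref{W}. Then $W\le c\,(1+\jp v^{\gamma+2s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The upper bound is Theorem \ref{thm:upper}. If $g$ does not depend on $x$, then \eqref{ell} holds for arbitrarily large $\delta_j$. So \eqref{main} holds with $W=\jp v^{\gamma+2s}$. Fix $0\ne\phi\in C_c^\infty(\R^{1+d})$ and apply \eqref{main} to $\phi(t/R,x/R)f(v)$. Divide by $R^{(1+d)/p}$ and let $R\to\infty$. The transport term disappears in the limit, and the lower bound follows.
\end{proof}

\end{document}
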